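# Generalized Assignment Below Makespan Two at No Extra Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the Generalized Assignment Problem, the algorithm of Shmoys and Tardos finds a schedule of optimal cost whose makespan is at most twice the target. We show that the factor 2 can be improved, with no loss in cost, whenever the finite processing times on each machine are within a constant factor $\rho$ of each other. The eligibility pattern, the costs, and the relation between different machines are arbitrary. Even without costs, improvements under a range condition alone were, to our knowledge, available only for $\rho\le 10/3$. The result follows from a theorem on schedules with at most $k$ jobs per machine, for which we obtain the factor $2-k^{1-k}$.

We complement the algorithm by determining the integrality gap of the configuration LP exactly, for every prescribed set of processing times that includes the target. The gap is one plus a constant of fractional bin packing, and costs do not change it. It is smaller than 2 precisely when the processing times are bounded away from zero. For processing times in $[T/\rho,T]$ it equals $2-\rho^{-(1+o(1))\rho}$.

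## 1 Introduction

An instance of the Generalized Assignment Problem (GAP) consists of a set $\mathcal M$ of $m$ machines and a set $\mathcal J$ of $n$ jobs. Running job $j$ on machine $i$ takes time $p_{ij}\in(0,\infty]$ and costs $c_{ij}$. A schedule assigns every job to a machine, and its makespan is the largest total processing time on a machine. For a target $T$, let $C(T)$ be the least cost of a schedule of makespan at most $T$. An *$(\alpha,\beta)$-approximation* receives $T$ and either returns a schedule of makespan at most $\alpha T$ and cost at most $\beta C(T)$, or correctly reports that $C(T)=\infty$.

Shmoys and Tardos [13] gave a $(2,1)$-approximation, extending the cost-free 2-approximation of Lenstra, Shmoys and Tardos [11]. Whether the factor 2 can be lowered by a constant is a central open problem in scheduling, even without costs.

Schwartz and Yeheskel [12] asked what must be paid in cost for a makespan below $2T$. They studied Graph Balancing, where every job has two eligible machines, along with several extensions. One extension restricts how much the two processing times of a job may differ. Each of their algorithms with $\alpha<2$ has $\beta>1$, and they prove that some loss in cost is unavoidable for the relaxations they use.

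We study the same question without any restriction on the eligible machines. We restrict instead the processing times seen by a single machine. Under this restriction the factor 2 can be beaten, and no cost has to be paid for it.

### 1.1 Our Results

**Upper bounds.** An instance has *machine ratio* $\rho$ if $p_{ij}\le\rho\,p_{ij'}$ for every machine $i$ and all jobs $j,j'$ whose processing times on $i$ are finite. No condition relates different machines.

**Theorem 1.** *Fix $\rho\ge1$ and let $k=\max\{3,\lceil\rho\rceil\}$. There is a deterministic polynomial time $(2-k^{1-k},\,1)$-approximation for GAP on instances of machine ratio $\rho$.*

In particular, makespan minimization on unrelated machines can be approximated within a constant smaller than 2 whenever the ratio between the largest and the smallest finite processing time is bounded.

The parameter that drives the proof is the number of jobs on a machine. Given $k\ge2$, put $\varepsilon_k=k^{1-k}$. Call machine $i$ *critical* if some job satisfies $(1-\varepsilon_k)T<p_{ij}\le T$. Let $C_k(T)$ be the least cost of a schedule that has makespan at most $T$ and places at most $k$ jobs on every critical machine.

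**Theorem 2.** *For every fixed $k\ge2$ there is a deterministic polynomial time algorithm that either reports correctly that $C_k(T)=\infty$, or returns a schedule of makespan at most $(2-\varepsilon_k)T$ and cost at most $C_k(T)$. The schedule places at most $k$ jobs on every critical machine.*

Theorem 2 makes no assumption on the processing times. It applies, for example, when each machine is eligible for at most $k$ jobs, and so to Graph Balancing with unrelated weights and orientation costs on graphs of bounded degree.

**Lower bounds.** Scale the target to $T=1$. Our algorithms round the configuration LP. We write $\mathrm{CLP}_k$ for the version whose configurations have at most $k$ jobs, so $\mathrm{CLP}_\infty$ is the usual relaxation.

For a finite multiset $S$ of numbers in $(0,1]$, let $\Sigma(S)$ be their sum. Let $\varphi_k(S)$ be the number of unit bins needed to pack $S$ *fractionally*, with at most $k$ items per bin. Section 2 gives the formal definition. For a set $A\subseteq(0,1]$, define

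$$\sigma_k(A)=\sup\{\Sigma(S):\ S\text{ has all its items in }A\text{ and }\varphi_k(S)<1\}.$$

Thus $\sigma_k(A)$ is the largest volume that can be packed fractionally into strictly less than one bin.

**Theorem 3.** *Let $A\subseteq(0,1]$ contain $1$, and let $k\in\{1,2,\dots\}\cup\{\infty\}$. Consider the instances whose finite processing times belong to $A$ and for which $\mathrm{CLP}_k$ is feasible with target $1$.*

1. *Every solution of $\mathrm{CLP}_k$ can be rounded in polynomial time to a schedule of no larger cost and of makespan at most $1+\sigma_k(A)$.*
2. *The supremum of the optimal makespan over these instances is exactly $1+\sigma_k(A)$.*

The second item involves no costs. So for these classes of instances, preserving the cost does not increase the worst-case makespan guarantee of the relaxation. The next theorem evaluates the gap. It shows that the small gain in Theorems 1 and 2 is of the right order for the configuration LP.

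**Theorem 4.** *As $k$ and $\rho$ tend to infinity,*

$$1-\sigma_k((0,1])=k^{-(1+o(1))k}\qquad\text{and}\qquad 1-\sigma_\infty([1/\rho,1])=\rho^{-(1+o(1))\rho}.$$

*Moreover, $\sigma_\infty(A)<1$ if and only if $\inf A>0$.*

**Extensions.** At the price of a constant factor in the gain, we can remove $k$ from the exponent of the running time. We can also allow any number of additional jobs on a machine, provided their total size is small. Let $C'_k(T)$ be the least cost of a schedule of makespan at most $T$ in which, on every critical machine, all but $k$ of the jobs have total processing time at most $\varepsilon_kT/4$.

**Theorem 5.** *There is a deterministic algorithm with running time $k^{O(k)}$ times a polynomial in the input size that either reports correctly that $C'_k(T)=\infty$, or returns a schedule of makespan at most $(2-\varepsilon_k/4)T$ and cost at most $C'_k(T)$.*

For at most two and at most three jobs per machine, we obtain the exact guarantees $(3/2,1)$ and $(11/6,1)$. The first is optimal unless P = NP.

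We do not obtain a factor bounded away from 2 for all instances. Our gain tends to zero as $\rho$ or $k$ grows, and Theorems 3 and 4 show that this must happen for any analysis that compares against the configuration LP.

### 1.2 Our Techniques

The relaxation and the rounding are both known. We solve the configuration LP and apply the slot rounding of Shmoys and Tardos to its marginals. The contribution is an exact analysis of this combination.

Slot rounding gives each machine a sequence of slots. The first contributes at most $T$ to the load, and the usual analysis bounds the contribution of the others by another $T$. We show that the largest jobs of these other slots form a bin packing instance whose fractional optimum is *strictly* smaller than one. The reason is that a slot is opened only when the fractional number of jobs strictly exceeds an integer.

That excess can be arbitrarily small, so it gives no gain directly. However, once every job is rounded down to the size of a slot, the bin packing LP has fewer than $k$ constraints, and its coefficients are integers between $0$ and $k$. The processing times determine which columns it has, but they do not appear as coefficients. An optimum below one is therefore below $1-k^{1-k}$.

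For the lower bound we reverse the argument. Any multiset with fractional packing number below one can be forced onto a machine in every schedule of makespan below 2, while the configuration LP still has room on that machine for a small fraction of a job of size 1. To find multisets of this kind with volume very close to one, we use a chain of exchanges in which each step reduces the available surplus by a factor of about $k/\log k$.

### 1.3 Additional Related Work

The closest earlier work is by Verschae and Wiese [16]. They obtain cost-free ratios below 2 when all finite processing times lie in an interval $[\gamma,10\gamma/3]$, including $11/6$ for $[\gamma,3\gamma]$. They also treat the case where the largest processing time is a bounded multiple of the greatest common divisor of all of them. Theorem 1 removes both the bound on the range and the divisibility assumption. Verschae and Wiese, and Ebenlendr, Krčál and Sgall [5], showed that the configuration LP has gap 2 when processing times are unbounded, even with two machines per job.

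For general instances the best known cost-free ratio is $2-1/m$ [14], and a ratio below $3/2$ is NP-hard [11]. Bamas et al. [2] showed that beating 2 by a constant in general would give a constant approximation for the Santa Claus problem. For restricted assignment, Svensson [15] proved that the configuration LP has gap below 2. Jansen and Rohwedder [10] obtained the ratio $11/6+\epsilon$ in quasi-polynomial time, and Chakrabarty, Khanna and Li [4] beat 2 in polynomial time for two job sizes. Graph Balancing has a cost-free $1.75$-approximation [5]. The semi-related condition of [12] bounds the ratio for each job of a graph instance, and is incomparable with our condition on machines.

Slots have been analyzed before together with constraints on the number of large jobs, for instance in [12, 17]. The configuration LP is due to Gilmore and Gomory [6] for bin packing, and was brought to allocation problems by Bansal and Sviridenko [3]. Our extremal multisets resemble, in spirit, the threshold functions with huge weights of Håstad [7] and the ill-conditioned matrices of Alon and Vũ [1]. Determinant bounds also underlie the replacement of weights by small integers due to Frank and Tardos [8]. We use none of these last three results.

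**Paper Organization.** Section 2 describes the relaxation, the rounding, and fractional bin packing. Section 3 proves the upper bounds, and Section 4 the lower bounds. Section 5 contains the extensions.

## 2 Preliminaries

We scale the instance so that $T=1$, and we forbid every pair $(i,j)$ with $p_{ij}>1$. We call $p_{ij}$ the *size* of $j$ on $i$.

**The relaxation.** Let $\mathcal C_k(i)$ be the family of sets of at most $k$ jobs whose total size on $i$ is at most 1. The empty set is included. The relaxation $\mathrm{CLP}_k$ is

$$
\begin{array}{lll}
\min & \sum_{i,j}c_{ij}x_{ij} &\\[2pt]
\text{s.t.} & \sum_i x_{ij}=1 & \forall j \qquad(\textit{Job})\\[2pt]
& \sum_{C\in\mathcal C_k(i)}y_{iC}=1 & \forall i \qquad(\textit{Machine})\\[2pt]
& x_{ij}=\sum_{C\in\mathcal C_k(i):\,j\in C}y_{iC} & \forall i,j \quad\ (\textit{Marginal})\\[2pt]
& x,y\ge0. &
\end{array}
$$

For fixed $k$ it has polynomial size. The Machine and Marginal constraints of $i$ imply the weaker constraint

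$$\textstyle\sum_j p_{ij}x_{ij}\le1.\qquad(\textit{Load})$$

**Slot rounding [13].** Let $x\ge0$ satisfy the Job constraints. For machine $i$, order the jobs with $x_{ij}>0$ by non-increasing size. Lay them out in this order on the half-line, giving job $j$ an interval of length $x_{ij}$. Let $K_i=\lceil\sum_jx_{ij}\rceil$. For $r=1,\dots,K_i$, *slot* $r$ is the interval $(r-1,r]$. Let $t_{ir}$ be the size of the first job that overlaps slot $r$ in positive length. Then $t_{i1}\ge t_{i2}\ge\cdots$, and

$$\sum_{j:\ p_{ij}\ge t_{ir}}x_{ij}>r-1\qquad(r=1,\dots,K_i).\tag{1}$$

Join each job to the slots that it overlaps in positive length, at cost $c_{ij}$. The overlaps form a fractional matching that covers all jobs. Since the bipartite matching polytope is integral, a minimum cost matching covering all jobs costs no more than $x$. We assign each job to the machine of its slot.

Write $S_i=\{t_{i2},\dots,t_{iK_i}\}$, as a multiset.

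**Lemma 6 ([13]).** *The resulting schedule costs at most $\sum_{i,j}c_{ij}x_{ij}$. Machine $i$ receives at most $K_i$ jobs, of total size at most $t_{i1}+\Sigma(S_i)$. If $i$ satisfies the Load constraint, then $\Sigma(S_i)\le1$.*

The last statement holds because $t_{i,r+1}$ is at most the average size in the full slot $r$.

**Fractional bin packing.** Let the multiset $S$ have distinct sizes $s_1,\dots,s_d$, with multiplicities $b=(b_1,\dots,b_d)$. A *$k$-pattern* is a vector $a\in\mathbb Z_{\ge0}^d$ with $\sum_ra_rs_r\le1$ and $\sum_ra_r\le k$. A pattern may use more than $b_r$ items of size $s_r$. Define

$$\varphi_k(S)=\min\Big\{\sum_a\lambda_a\ :\ \sum_a\lambda_a\,a=b,\ \ \lambda\ge0\Big\},\tag{2}$$

where $a$ ranges over the $k$-patterns, and put $\varphi_k(\emptyset)=0$. We call $S$ *$k$-underfull* if $\varphi_k(S)<1$. Every pattern has volume at most 1 and at most $k$ items, so

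$$\Sigma(S)\le\varphi_k(S),\qquad\text{and}\qquad |S|\le k\,\varphi_k(S)\ \text{ for finite }k.\tag{3}$$

For finite $k$, these definitions and all of Section 3.1 remain valid when items of size zero are allowed.

## 3 The General Framework and Bounded Ratios

### 3.1 The Slots of a Machine Are Underfull

We begin with a criterion for being underfull. It is used for both the upper and the lower bounds.

**Lemma 7.** *Let $S$ consist of the items $u_1\ge\dots\ge u_K$. Let $X$ be a random multiset, taking finitely many values, that always has at most $k$ items and sum at most 1. Suppose that*

$$\mathbb E\big[\text{number of items of }X\text{ of size at least }u_r\big]>r\qquad(r=1,\dots,K).$$

*Then $S$ is $k$-underfull.*

*Proof.* There are finitely many strict inequalities. So there is a $\theta>0$ such that the $r$-th expectation is at least $(1+\theta)r$ for every $r$.

For each size $s$ that can occur in $X$, let $\mu(s)$ be the expected number of items of that size. Lay out intervals of lengths $\mu(s)$ on the half-line, in decreasing order of $s$. Define the windows

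$$W_r=\big((1+\theta)(r-1),\ (1+\theta)r\big]\qquad(r=1,\dots,K).$$

By the choice of $\theta$, the window $W_r$ is covered by intervals that belong to sizes at least $u_r$.

Draw $X$. For each of its items, choose a uniformly random point in the interval of its size. If the point lies in $W_r$, replace the item by an item of size $u_r$. If it lies in no window, delete the item.

Neither the sum nor the number of items increases, so the outcome is a $k$-pattern for $S$. The expected number of items that land in $W_r$ equals its length $1+\theta$. Hence the expected pattern is $(1+\theta)b$. Dividing its distribution by $1+\theta$ gives a solution of (2) of value $1/(1+\theta)<1$. ∎

**Lemma 8.** *If machine $i$ satisfies the Machine and Marginal constraints of $\mathrm{CLP}_k$, then $S_i$ is $k$-underfull and $K_i\le k$.*

*Proof.* Draw a configuration $C$ with probability $y_{iC}$, and let $X$ be the multiset of the sizes of its jobs on $i$. The $r$-th largest item of $S_i$ is $t_{i,r+1}$. By the Marginal constraints and (1), the expected number of items of $X$ of size at least $t_{i,r+1}$ is

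$$\sum_{j:\ p_{ij}\ge t_{i,r+1}}x_{ij}>r.$$

So Lemma 7 applies. Finally, $\sum_jx_{ij}=\mathbb E|C|\le k$, which gives $K_i\le k$. ∎

The next lemma turns the strict inequality into a uniform one.

**Lemma 9.** *If $k$ is finite and $S$ is $k$-underfull, then $\Sigma(S)\le\varphi_k(S)\le1-k^{1-k}$.*

*Proof.* The claim is clear for empty $S$, so assume that $S$ has $d\ge1$ distinct sizes. By (3) we have $|S|<k$, and so $d\le k-1$.

Every unit vector is a pattern, so the constraint matrix of (2) has rank $d$. Take an optimal basic solution. Its basis $B$ is a nonsingular $d\times d$ matrix whose columns are patterns, and

$$\varphi_k(S)=\mathbf 1^{\mathsf T}B^{-1}b.$$

Both $B$ and $b$ are integral. By Cramer's rule, $\varphi_k(S)$ is an integer multiple of $1/|\det B|$.

Each column of $B$ has $\ell_1$-norm at most $k$, and hence Euclidean norm at most $k$. Hadamard's inequality [9] gives $|\det B|\le k^d\le k^{k-1}$. Since $\varphi_k(S)<1$, we conclude that

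$$\varphi_k(S)\le1-\frac1{|\det B|}\le1-k^{1-k}.$$

The inequality $\Sigma(S)\le\varphi_k(S)$ is part of (3). ∎

### 3.2 The Algorithm

We use configurations only on the critical machines.

> **Algorithm 1.**
> 1. Minimize $\sum_{i,j}c_{ij}x_{ij}$ subject to the Job constraints, the Machine and Marginal constraints of $\mathrm{CLP}_k$ for each critical machine, and the Load constraint for each other machine.
> 2. If this LP is infeasible, report that $C_k(T)=\infty$.
> 3. Otherwise apply slot rounding to an optimal $x$.

*Proof of Theorem 2.* The LP has $O(m\,n^k)$ variables, so the algorithm runs in polynomial time for fixed $k$. Every schedule considered in the definition of $C_k(T)$ gives a feasible solution. Thus the report in Step 2 is correct, and otherwise the LP optimum is at most $C_k(T)$. By Lemma 6, so is the cost of the output.

Consider a critical machine $i$. By Lemmas 6, 8 and 9, it receives at most $k$ jobs, and its load is at most

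$$t_{i1}+\Sigma(S_i)\le1+(1-\varepsilon_k).$$

On a machine that is not critical, $t_{i1}\le1-\varepsilon_k$ by definition, and $\Sigma(S_i)\le1$ by Lemma 6. Its load is therefore also at most $2-\varepsilon_k$. ∎

*Proof of Theorem 1.* Since $k\ge3$, we have $\varepsilon_k\le1/(k+1)$. A critical machine has a job of size larger than $1-\varepsilon_k\ge k/(k+1)$. The machine ratio is at most $k$, so every job on this machine has size larger than $1/(k+1)$.

Consequently, every schedule of makespan at most 1 places at most $k$ jobs on each critical machine. Hence $C_k(T)=C(T)$, and Theorem 2 applies. ∎

As usual, a binary search over $T$ gives a $(2-\varepsilon_k)$-approximation for the problem without costs.

The relaxation of [13], which has only the Job and Load constraints, would not suffice. Take $N\ge2$ machines. Give each of them two private jobs of size $(1-1/N)/2$, and add one job of size 1 that can run anywhere. That relaxation is feasible, while every schedule has makespan $2-1/N$. The machine ratio tends to 2 as $N$ grows.

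## 4 Lower Bounds for the Configuration LP

### 4.1 The Exact Integrality Gap

The following lemma is a converse of Lemma 8.

**Lemma 10.** *Let $S$ be $k$-underfull. There is an instance whose finite sizes belong to $S\cup\{1\}$, for which $\mathrm{CLP}_k$ is feasible, and in which every schedule has makespan at least $1+\Sigma(S)$.*

*Proof.* Let $S$ have sizes $s_1,\dots,s_d$ and multiplicities $b_1,\dots,b_d$. Let $\lambda$ be an optimal solution of (2). Choose an integer $N$ with $\varphi_k(S)\le1-1/N$. Choose an integer $q$ that is at least every $b_r$ and every entry of every pattern in the support of $\lambda$.

*The instance.* There are $N$ *main* machines, and one job $j_0$ that has size 1 on each of them. For every main machine $i$ and every $r\in\{1,\dots,d\}$, we add a *pool* of $q$ jobs and $q-b_r$ *parking* machines. Each job of this pool has size $s_r$ on $i$ and size 1 on each parking machine of the pool. All other processing times are infinite.

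*The fractional solution.* Main machine $i$ takes the configuration $\{j_0\}$ with probability $1/N$. For each pattern $a$, with probability $\lambda_a$ it takes $a_r$ uniformly chosen jobs from its $r$-th pool, for every $r$. These probabilities sum to at most 1, and with the remaining probability the machine is empty. Each parking machine takes one uniformly chosen job of its pool.

All these configurations are valid. The job $j_0$ is assigned to the extent $N\cdot(1/N)=1$. A job in an $r$-th pool is assigned to the extent

$$\frac{\sum_a\lambda_aa_r}{q}+\frac{q-b_r}{q}=\frac{b_r}{q}+\frac{q-b_r}{q}=1.$$

Thus $\mathrm{CLP}_k$ is feasible.

*Integral schedules.* If a parking machine receives two jobs, the makespan is at least $2$, which exceeds $1+\Sigma(S)$ by (3). Otherwise, every $r$-th pool leaves at least $b_r$ jobs on its main machine. Every main machine then carries load at least $\Sigma(S)$ from its pools, and one of them also receives $j_0$. ∎

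*Proof of Theorem 3.* Apply slot rounding to a solution of $\mathrm{CLP}_k$. The cost does not increase, by Lemma 6. By Lemma 8, each $S_i$ is $k$-underfull, and its items belong to $A$. So every load is at most $1+\sigma_k(A)$. This proves the first item and the upper bound in the second.

For the lower bound, apply Lemma 10 to every $k$-underfull multiset with items in $A$. The resulting instances have their sizes in $A$ because $1\in A$. ∎

### 4.2 Underfull Multisets of Nearly Full Volume

We now show that Lemma 9 is tight up to a factor $1+o(1)$ in the exponent. All items in the construction have almost the same size.

**Lemma 11.** *Let $h,d\ge2$ be integers, and let $k=h+d$. There is a $k$-underfull multiset $S$ with $\Sigma(S)\ge1-h^{-d}$, all of whose items have size at least $(1-1/h)/k$.*

*Proof.* For a parameter $u>0$, define the sizes

$$s_0=h^d\,u,\qquad s_i=(h^d-h^{i-1})\,u\quad(i=1,\dots,d).$$

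They satisfy $s_0>s_1>\dots>s_d=(1-1/h)s_0$. Let $S$ consist of $h-1$ items of size $s_0$ and one item of each size $s_1,\dots,s_d$. So $|S|=k-1$. Choose $u$ such that $\Sigma(S)+u=1$.

Since $s_0\le1$, we have $u\le h^{-d}$, which gives the claimed volume. Also $1=\Sigma(S)+u\le ks_0$, which gives the lower bound on the sizes.

It remains to show that $S$ is $k$-underfull. We modify $S$ in $d+1$ ways.

- To obtain $X_0$, remove the item $s_1$ and add an item $s_0$. The sum grows by $u$, and becomes exactly 1.
- To obtain $X_i$ for $1\le i<d$, remove the $h-1$ items $s_0$ and the item $s_{i+1}$, and add $h$ items $s_i$. The sum is unchanged, because
 $$h\,(h^d-h^{i-1})=(h-1)h^d+(h^d-h^i).$$
- To obtain $X_d$, remove the $h-1$ items $s_0$ and add $h$ items $s_d$. The sum is unchanged, because $h\,(h^d-h^{d-1})=(h-1)h^d$.

Each $X_i$ has sum at most 1 and at most $k$ items. Let $X$ equal $X_i$ with probability $h^{-i}/2$, for $i=0,\dots,d$, and let $X$ equal $S$ otherwise. This is well defined because $\sum_{i\ge0}h^{-i}\le2$.

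Compare the expected multiplicities in $X$ with those in $S$. For $1\le i\le d$, the size $s_i$ gains $h$ items in $X_i$ and loses one in $X_{i-1}$. Its expected change is

$$h\cdot\frac{h^{-i}}2-\frac{h^{-(i-1)}}2=0.$$

The expected change for the size $s_0$ is

$$\frac12-(h-1)\sum_{i=1}^d\frac{h^{-i}}2=\frac{h^{-d}}2>0.$$

Since $s_0$ is the largest size, this surplus counts toward every threshold in Lemma 7. That lemma shows that $S$ is $k$-underfull. ∎

*Proof of Theorem 4.* Lemma 9 gives $1-\sigma_k((0,1])\ge k^{1-k}$. For the other direction, use Lemma 11 with $h=\lceil k/\ln k\rceil$ and $d=k-h$. Then $h^d=k^{(1-o(1))k}$.

If all sizes are at least $1/\rho$, every pattern has at most $\lfloor\rho\rfloor$ items. Lemma 9 then gives $1-\sigma_\infty([1/\rho,1])\ge\rho^{-\rho}$. For the other direction, use Lemma 11 with

$$h=\lceil\rho/\ln\rho\rceil,\qquad k=\lfloor(1-1/h)\rho\rfloor,\qquad d=k-h.$$

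All items have size at least $1/\rho$, and $h^d=\rho^{(1-o(1))\rho}$. A $k$-underfull multiset is also $\infty$-underfull, so the second estimate follows.

The same application of Lemma 9 shows that $\sigma_\infty(A)<1$ whenever $\inf A>0$. Conversely, let $s\in A$ and $q=\lfloor1/s\rfloor$. The multiset of $q-1$ items of size $s$ has $\varphi_\infty\le(q-1)/q<1$ and sum at least $1-2s$. Hence $\inf A=0$ implies $\sigma_\infty(A)=1$. ∎

## 5 Extensions

### 5.1 A Faster Algorithm That Allows Additional Small Jobs

*Proof of Theorem 5.* Write $\varepsilon=\varepsilon_k$. We modify Algorithm 1 in two ways.

First, we give every critical machine $i$ a *twin*. The twin accepts the jobs with $p_{ij}\le\varepsilon/4$, at the same sizes and costs as $i$. Its only constraint is a Load constraint with right-hand side $\varepsilon/4$. At the end, the jobs of the twin are moved to $i$.

Second, on each critical machine we round all permitted sizes down to multiples of $\varepsilon/(4k)$. We use the rounded sizes both in the configurations and in the slots.

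Every schedule considered in the definition of $C'_k(T)$ gives a feasible solution of the new LP. So the report of infeasibility and the bound on the cost are correct as before.

The new LP has a compact form. For a critical machine, build an acyclic graph whose vertices are the triples

$$(\text{number of jobs examined},\ \text{number of jobs taken},\ \text{rounded load}).$$

Its arcs record whether the next job is taken or skipped. We keep only triples with at most $k$ jobs taken and rounded load at most 1. The graph has $O(nk^2/\varepsilon)$ vertices, and its paths from the initial triple to the last level are exactly the configurations. By path decomposition, the marginals of unit flows are exactly the marginals of distributions over configurations. The LP therefore has size $k^{O(k)}$ times a polynomial.

It remains to bound the loads. By Lemmas 6, 8 and 9, a critical machine receives at most $k$ jobs, of total rounded size at most $2-\varepsilon$. Restoring the true sizes adds at most $\varepsilon/4$. Its twin receives at most $\varepsilon/4+\varepsilon/4$, by Lemma 6 after scaling. The total is at most $2-\varepsilon/4$. The other machines have load at most $2-\varepsilon$, as in Theorem 2. ∎

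### 5.2 Two or Three Jobs per Machine

**Lemma 12.** $\sigma_2((0,1])=1/2$ *and* $\sigma_3((0,1])=\sigma_\infty([1/3,1])=5/6$.

*Proof.* Suppose that the $r$-th largest item of $S$ exceeds $1/(r+1)$. Then $S$ has at least $r$ items above $1/(r+1)$, while every pattern has at most $r$ of them. So $\varphi_k(S)\ge1$. Hence the $r$-th largest item of an underfull multiset is at most $1/(r+1)$.

By (3), a $k$-underfull multiset has at most $k-1$ items. This gives the upper bound $1/2$ for $k=2$, and $1/2+1/3$ for $k=3$. When all sizes are at least $1/3$, every pattern has at most three items, so the second bound applies there too.

The bounds are attained by $\{1/2\}$ and by $\{1/2,1/3\}$. These are packed by half of the pattern with two halves and, in the second case, also by a third of the pattern with three thirds. ∎

We now apply Theorem 3. Measured against schedules with at most two jobs per machine, we obtain a $(3/2,1)$-approximation. The hardness reduction of Lenstra, Shmoys and Tardos [11] uses target 2 and processing times at least 1, so its feasible schedules have at most two jobs per machine. The factor $3/2$ is therefore optimal in this case unless P = NP.

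Measured against schedules with at most three jobs per machine, we obtain an $(11/6,1)$-approximation. For sizes in $[T/3,T]$, the factor $11/6$ of Verschae and Wiese thus holds with no loss in cost, and it is exactly the integrality gap of the configuration LP.
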